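\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem*{T1}{Theorem 1}
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\coh}{coh}
\newcommand{\bb}{\mathbf}
\newcommand{\ex}{{\textstyle\bigwedge}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\begin{document}
\title[Types of non-$G$-cr subgroups]{The types of non-$G$-completely reducible subgroups of the exceptional groups: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group of exceptional type in characteristic $p>0$. Extending a theorem of Liebeck and Seitz, Stewart listed the triples $(X,G,p)$ for which $G$ has a simple subgroup of type $X$ that is not $G$-completely reducible. The list has since been corrected. We give a direct proof of the corrected list. It does not use the Liebeck--Seitz theorem, any classification of subgroups of exceptional groups, or any tables of cohomology.
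\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group of exceptional type over an algebraically closed field $k$ of characteristic $p>0$. Serre \cite{Ser05} calls a closed subgroup \emph{$G$-completely reducible} ($G$-cr) if each parabolic subgroup containing it has a Levi subgroup containing it. For subgroups of $GL(V)$, the corresponding condition says that $V$ is semisimple.

Liebeck and Seitz \cite[Theorem 1]{LS96} proved that a simple subgroup of type $X$ is $G$-cr once $p$ exceeds a bound depending on $X$ and $G$. Stewart \cite[Theorem 1]{Ste13} set out to find exactly which primes are exceptions. His argument starts from their theorem and from his classifications of the reductive subgroups of $G_2$ and $F_4$ \cite{SteG2,SteF4}. It also uses the classification of maximal subgroups \cite{LS04} and computations of $\Ext^1$ by Cline, Yehia, Ye, Liu--Ye, Sin and Dowd--Sin.

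Stewart's theorem is not correct as printed. The triples $(G_2,F_4,2)$ and $(G_2,E_6,2)$ must be removed from his Table 1, and $(A_3,E_7,2)$ and $(G_2,E_8,3)$ must be added. The corrected statement is recorded by Litterick, Stewart and Thomas \cite[Theorem 2.36, Remark 2.37]{LST22}; for $A_3$ see also \cite{LT23}. We prove that statement, including these four changes.

\begin{T1}
Let $G$ be a simple algebraic group of exceptional type in characteristic $p>0$, and let $X$ be an irreducible root system. Then $G$ has a closed, connected, simple, non-$G$-cr subgroup of type $X$ if and only if $(X,G,p)$ appears in Table \ref{t1}. The last column of the table gives such a subgroup.
\end{T1}

\begin{table}[ht]
\begin{tabular}{|c|c|c|l|}\hline
$G$ & $X$ & $p$ & Example\\\hline\hline
$G_2$ & $A_1$ & $2$ & in $A_2$ via $V(2)$\\\hline
$F_4$ & $A_1$ & $2$ & in $A_2$ via $V(2)$\\
 & $A_1,A_2$ & $3$ & in $B_4$ via $\End(k^3)$\\
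 & $B_2$ & $2$ & in $C_3$ via $SO_5<SO_6<Sp_6$\\
 & $B_3$ & $2$ & in a $C_3$-parabolic\\\hline
$E_6$ & $A_1$ & $2,3,5$ & in $A_p$ via $V(p)$\\
 & $A_2$ & $2$ & in $A_5$ via $V(20)$\\
 & $A_2$ & $3$ & the subgroup of $F_4$ above\\
 & $B_2$ & $2$ & in $A_4$ via $V(10)$\\
 & $B_3$ & $2$ & in an $A_5$-parabolic\\\hline
$E_7$ & \multicolumn{3}{l|}{all the entries for $E_6$, and}\\
 & $A_1$ & $7$ & in $A_7$ via $V(7)$\\
 & $G_2$ & $2$ & in $A_6$ via $V(10)$\\
 & $G_2$ & $7$ & in an $E_6$-parabolic\\
 & $A_3,C_4,D_4$ & $2$ & in an $E_6$-parabolic\\\hline
$E_8$ & \multicolumn{3}{l|}{all the entries for $E_7$, and}\\
 & $B_2$ & $5$ & in $D_8$ via $S^2k^5\oplus k$\\
 & $C_3$ & $3$ & in $D_8$ via $\ex^2k^6\oplus k$\\
 & $B_4$ & $2$ & in $A_8$ via $V(1000)$\\
 & $G_2$ & $3$ & in a $D_7$-parabolic\\\hline
\end{tabular}
\medskip
\caption{The types of simple non-$G$-cr subgroups}\label{t1}
\end{table}

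We write $N(X,G)$ for the set of primes that the table attaches to $X$ and $G$.

The proof uses none of the results named in the second paragraph. Apart from general theory, it needs L\"ubeck's tables \cite{Lub01} for simple modules of dimension at most $64$ and, for one example, Testerman's subgroup $G_2<F_4$ \cite{Tes89}. It is still a case analysis, but it never has to find the irreducible subgroups of an exceptional Levi factor.

The reduction to cohomology in a unipotent radical is that of \cite{LS96,Ste13}. Several other devices are also borrowed. Comparing trivial composition factors with $H^1$ goes back to \cite{LST96} and is Craven's method of pressure \cite{Cra}. Traces of semisimple elements are used in a similar way in \cite{Lit18}. The quartic identity in Lemma \ref{weights} is of the kind studied in \cite{Oku79}. Lemma \ref{twist} is an easy relative of results in \cite{And84}. Restricting cocycles to subgroups of rank one is an idea from \cite{CPS75}, and obstructions to lifting cocycles are studied in \cite{SteF4,LT18}. Many of the examples are taken or adapted from \cite{Ste13,LST96,LT23}; we have changed some of Stewart's to ones that are easier to verify.

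\section{Notation}

Roots and fundamental weights $\omega_i$ are numbered as in Bourbaki, and a weight is often written as its string of coefficients. Let $H$ be simple and simply connected. We write $L(\lambda)$, $V(\lambda)$ and $H^0(\lambda)$ for its simple, Weyl and induced modules. A \emph{twist} of a module $M$ is a Frobenius twist $M^{[r]}$ with $r\geq0$. We use Steinberg's tensor product theorem and the following facts from \cite[II.2.12--14, II.4, II.12.2, II.E]{Jan03}, usually without comment.
\begin{itemize}
\item $H^1(H,L(\lambda))\cong\Hom_H(\rad V(\lambda),k)$. This is zero if $V(\lambda)$ is simple, for instance if $\lambda$ is minuscule. It has dimension $1$ if $\dim V(\lambda)=\dim L(\lambda)+1$.
\item $H^1(H,M)=0$ if no weight of $M$ lies in the root lattice.
\item Simple Weyl modules are tilting, as are tensor products and summands of tilting modules. Tilting and induced modules have no higher cohomology.
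\item $H^1(H,M^{[1]})\cong H^1(H,M)$, unless $p=2$ and $H=Sp_{2n}$ with $n\geq1$.
\end{itemize}
The last statement also holds for twisting by the special isogenies of $G_2$ ($p=3$) and $F_4$ ($p=2$), since these square to Frobenius maps and inflation is injective on $H^1$. All lists of small simple modules below are read from \cite{Lub01} and the weight multiplicities that accompany it.

Let $P=QL$ be a parabolic subgroup of $G$, with unipotent radical $Q$ and Levi factor $L$. By \cite{ABS90}, $Q$ has a central series $Q=Q_1>Q_2>\cdots$ whose quotients, the \emph{levels}, are $L$-modules. Each level is a direct sum of \emph{shape modules}, which are its weight spaces for $Z(L)^\circ$. If $G$ has type $E$, each shape module is simple and $L$ has finitely many orbits on it. A subgroup is \emph{$L$-irreducible} if it lies in no proper parabolic subgroup of $L$. The minimal modules of $F_4$, $E_6$ and $E_7$ are $V_{26}$, $V_{27}$ and $V_{56}$.

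\section{Outline}

A non-$G$-cr simple subgroup gives an $L$-irreducible subgroup of some Levi factor $L$, and a shape module $V$ on which it has non-zero $H^1$. We must rule this out when $p\notin N(X,G)$. If $L'$ has classical factors, the action on their natural modules determines $V$, and the cohomology vanishes for elementary reasons. The one exception is a subgroup $A_1$ of $D_7$ with $p=11$ or $17$, where a single Lie bracket shows that the cocycle does not lift to $Q$.

If $V$ is $V_{27}$ or $V_{56}$, we look only at composition factors. A factor with non-zero $H^1$ nearly always fills most of $V$. What is left then contradicts a bound on trivial factors (Lemma \ref{pressure}) or a numerical property of the weights (Lemma \ref{weights}).

For the converse, most examples are non-semisimple representations, transferred to $G$ by Lemma \ref{bmr}. The others come from cocycles in unipotent radicals with at most two levels.

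\section{Preliminaries}

\begin{lemma}[{\cite[2.12, 3.5, 3.21, 3.22]{BMR05}}]\label{bmr}
Let $G$ be any connected reductive group.
\begin{enumerate}
\item Complete reducibility is preserved and reflected by isogenies.
\item A subgroup is $G$-cr if it lies in a Levi factor of a parabolic subgroup that is minimal among those containing it.
\item Let $M$ be a Levi subgroup of $G$, or the connected centraliser of a linearly reductive group of automorphisms of $G$. A subgroup of $M$ is $M$-cr if and only if it is $G$-cr.
\end{enumerate}
\end{lemma}

For odd $p$, part (iii) applies to $F_4<E_6$ and to $SO(U)<SL(U)$. By (i) we take $G$ simply connected, so $L'$ is the direct product of its simple factors.

\begin{lemma}\label{cocycle}
Let $H$ be simple and let it act on $Q$ through a homomorphism $\bar\rho\colon H\to L$.
\begin{enumerate}
\item If $H^1(H,V)=0$ for every shape module $V$, then every lift $\rho\colon H\to P$ of $\bar\rho$ is $Q$-conjugate to $\bar\rho$.
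\item If $Q_3=1$, $H^1(H,Q/Q_2)\neq0$ and $H^2(H,Q_2)=0$, then $\bar\rho$ has a lift whose image lies in no Levi subgroup of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lifts are the maps $g\mapsto\gamma(g)\bar\rho(g)$ with $\gamma\colon H\to Q$ a cocycle. If $\gamma$ takes values in $Q_i$ and is a coboundary modulo $Q_{i+1}$, conjugation by an element of $Q_i$ moves its values into $Q_{i+1}$. This gives (i). In (ii), the obstruction to lifting a non-trivial cocycle from $Q/Q_2$ to $Q$ lies in $H^2(H,Q_2)=0$. The Levi subgroups of $P$ are $Q$-conjugate, so if the resulting image lay in one of them, the cocycle would be a coboundary.
\end{proof}

For an $H$-module $M$, let $\triv(M)$ be the number of trivial composition factors. Let $\coh(M)$ be the sum of $\dim H^1(H,N)$ over the composition factors $N$, counted with multiplicity.

\begin{lemma}\label{pressure}
Let $G$ have type $E$ and let $\bar\rho(H)$ be $L$-irreducible. If $V$ is a shape module with $H^1(H,V)\neq0$, then $\triv(V)\leq\coh(V)$.
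\end{lemma}
\begin{proof}
By the long exact sequence, $\dim H^0-\dim H^1$ is superadditive on short exact sequences. Hence $\triv(V)-\coh(V)\leq\dim V^H-1$, and it suffices to show that $\dim V^H\leq1$.

If $f,g$ are non-constant homogeneous $L'$-invariants on $V$, then $f^{\deg g}/g^{\deg f}$ is constant on the dense $L$-orbit. So the null cone of $L'$ is a hypersurface or all of $V$, and every $2$-dimensional subspace contains a non-zero null vector. The stabiliser of such a vector lies in a proper parabolic subgroup of $L'$ \cite[Corollary 3.5]{Kem78}, so $H$ does not fix it.
\end{proof}

The next lemma is well known (compare \cite[pp.~32--33]{LS96}).

\begin{lemma}\label{classical}
Let $H$ map onto an irreducible subgroup of $SL(U)$, $Sp(U)$ or $SO(U)$, with $\dim U$ even in the last case if $p=2$. In the first case $U$ is simple. In the others, one of the following holds.
\begin{enumerate}
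\item $U$ is an orthogonal sum of pairwise non-isomorphic simple modules.
\item $p=2$, the group is $SO(U)$, and $H$ fixes a non-singular vector $v$. The module $v^\perp/\langle v\rangle$ is a sum as in \textup{(i)} and has non-zero $H^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A simple submodule is non-degenerate or totally isotropic, and two isomorphic orthogonal summands contain a totally isotropic diagonal submodule. So (i) holds if no non-zero submodule is totally isotropic. Otherwise irreducibility forces $p=2$ and the group to be $SO(U)$. The singular vectors of a totally isotropic submodule form a submodule of codimension at most $1$, which must be zero. Thus every non-zero totally isotropic submodule is a non-singular line $\langle v\rangle$, and $v^\perp/\langle v\rangle$ has none. If $v^\perp/\langle v\rangle$ had zero $H^1$, then $H$ would fix a $2$-space pointwise, and hence a non-zero singular vector.
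\end{proof}

From now on $H$ is simply connected of type $X$.

\begin{lemma}\label{twist}
Suppose that $X$ is simply laced, or that $p$ is odd and $(X,p)\neq(G_2,3)$. Let $\lambda,\mu$ be non-zero dominant weights with $\langle\lambda,\beta^\vee\rangle<p$ for all roots $\beta$. If $\Ext^1_H(L(\mu)^{[1]},L(\lambda))\neq0$, then for some $i$ we have $\mu=\omega_i$, and $p\omega_i-\alpha_i$ is a weight of $L(\lambda)$.
\end{lemma}
\begin{proof}
In a non-split extension $E$, lift a highest weight vector of $L(\mu)^{[1]}$ to a weight vector $v$. The Lie algebra $\mathfrak h$ of $H$ maps $E$ into $L(\lambda)$, and $L(\lambda)^{\mathfrak h}=0$. So $\mathfrak hv\neq0$, for otherwise $E^{\mathfrak h}$ would be a complement to $L(\lambda)$. Under our hypothesis $\mathfrak h$ is generated by the root vectors $e_{\pm\alpha_i}$, so some $p\mu\pm\alpha_i$ is a weight of $L(\lambda)$. Its pairing with every coroot is less than $p$. The highest coroot excludes the plus sign, and the simple coroots then force $\mu=\omega_i$.
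\end{proof}

\begin{lemma}\label{small}
Let $p$ be odd and let $X$ have rank at least $2$, with $(X,p)\neq(A_2,3),(G_2,3)$.
\begin{enumerate}
\item If $M$ is a non-trivial restricted simple module of dimension at most $9$, then $M$ is tilting and $H^1(H,M\otimes N^{[1]})=0$ for every simple module $N$.
\item $H^1(H,M_1\otimes M_2)=0$ whenever $M_1$ and $M_2$ have dimension at most $8$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $M$ is a natural module for a classical group, or has dimension $7$ for $G_2$, $8$ for $B_3$, or $6$ or $8$ for $A_2$. Each is a simple Weyl module whose weights pair with coroots to at most $2$. The only dominant weight of any of them with two non-zero coefficients is $11$ for $A_2$. But $p\omega_i-\alpha_i$ is dominant with at least two non-zero coefficients, and it equals $11$ only if $p=3$. So Lemma \ref{twist} applies. In (ii) we may assume that the $M_i$ are simple, and hence twists of restricted modules. If the twists agree, the product is a twist of a tilting module. If they differ, use (i).
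\end{proof}

\begin{lemma}\label{list}
Let $p$ be odd and let $W$ be a simple module with $H^1(H,W)\neq0$.
\begin{enumerate}
\item If $X=A_1$, then $W$ is a twist of $L(p-2)\otimes L(1)^{[1]}$, of dimension $2p-2$.
\item If $(X,p)$ is as in Lemma \ref{small} and $\dim W\leq28$, then $W$ is a twist of one of these modules $L(\lambda)$:
\[\begin{array}{c|ccccccc}
X&B_2&C_3&A_3&A_4&F_4&B_3&G_2\\\hline
p&5&3&3&5&3&7&7\\
\lambda&20&010&020&1001&0001&200&20\\
\dim W&13&13&19&23&25&26&26
\end{array}\]
\item If $W$ is a composition factor of a module $V$ with a non-degenerate invariant alternating form, then $V$ has a further factor $W^*$. In particular $2\dim W\leq\dim V$.
\end{enumerate}
In \textup{(i)} and \textup{(ii)}, $W$ is self-dual and $\dim H^1(H,W)=1$.
\end{lemma}
\begin{proof}
For (i) and (ii), untwist so that $W=L(\lambda)\otimes L(\mu)^{[1]}$ with $\lambda$ non-zero and restricted. For $A_1$ the module $V(\lambda)$ is simple, so $\mu\neq0$, and Lemma \ref{twist} gives $\mu=1$ and $\lambda=p-2$. In (ii), $\mu\neq0$ would imply $\dim L(\lambda)\leq9$, contrary to Lemma \ref{small}. So $W=L(\lambda)$, where $\lambda$ is in the root lattice and $V(\lambda)$ is not simple. Besides those displayed there are three such weights with $\dim L(\lambda)\leq 28$: namely $22$ for $(A_2,5)$, $12$ for $(B_2,3)$ and $30$ for $(B_2,7)$. Their Weyl modules have radicals $L(11)$, $L(02)$ and $L(10)$, so they give no cohomology. In all the listed cases the Weyl module has dimension $\dim W+1$.

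For (iii), the highest weight of $W$ is in the root lattice, so any invariant form on $W$ is symmetric. A simple submodule $N$ of $V$ is either totally isotropic, or non-degenerate and hence different from $W$ and $W^*$. Pass to $N^\perp/N$ or $N^\perp$ and use induction.
\end{proof}

\begin{lemma}\label{weights}
Let $K$ be simply connected of type $E_6$ or $E_7$. Put $(V,c)=(V_{27},12)$ or $(V_{56},24)$ respectively, and let $x$ be a cocharacter of $K$.
\begin{enumerate}
\item The number of weights of $V$ that are odd on $x$ is $0$, $12$ or $16$ for $E_6$, and $0$, $24$, $32$ or $56$ for $E_7$. If it is $12$, $16$, $24$ or $32$, the connected centraliser of $x(\mu_2)$ has type $A_1A_5$, $D_5T_1$, $A_1D_6$ or $A_1D_6$ respectively.
\item Summing over the weights $\eta$ of $V$, we have $\big(\sum\eta(x)^2\big)^2=c\sum\eta(x)^4$. In particular, if $x\neq0$ then $\eta(x)\neq0$ for at least $c$ weights.
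\end{enumerate}
\end{lemma}
\begin{proof}
The Weyl group orbits on the coroot lattice modulo $2$ have sizes $1,36,27$ for $E_6$ and $1,63,63,1$ for $E_7$. They are represented by sums of $0$, $1$, $2$ or (for $E_7$) $3$ orthogonal coroots, and (i) is read off from these. The centraliser is the reductive subgroup whose roots are those even on $x$. Neither Weyl group has a basic invariant of degree $4$, so the two sides in (ii) are proportional. A coroot takes the value $\pm1$ on $c$ weights and vanishes on the rest, which fixes the constant. The last claim follows by Cauchy--Schwarz.
\end{proof}

So for odd $p$, an involution has trace $3$ or $-5$ on $V_{27}$, and $\pm8$ or $-56$ on $V_{56}$.

\section{Proof of Theorem 1}

We first list the shape modules. Write $\bb a$ for the natural module of a factor $A_{a-1}$ of $L'$, trivial if $a=1$. Write $U_{2j}$ and $\Delta_j$ for the natural module and a half-spin module of a factor $D_j$, with $U_4=\bb2\otimes\bb2$ and $U_6=\ex^2\bb4$.

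\begin{lemma}\label{shapes}
Let $G$ have type $E$. Up to automorphisms of the factors of $L'$, each shape module appears below for some irreducible subsystem $\Psi$ of the root system of $G$.
\[\begin{array}{c|l}
\Psi&\text{shape module}\\\hline
A_m&\bb a\otimes\bb b\quad(a+b=m+1)\\
D_m&\ex^2\bb m,\quad U_{2j}\otimes\bb a\quad(a+j=m)\\
E_m&\Delta_{m-1},\quad\ex^3\bb m,\quad\bb2\otimes\ex^2(\bb{m-1}),\quad\bb2\otimes\bb3\otimes(\bb{m-3}),\quad\ex^2\bb5\otimes(\bb{m-4}),\\
&\Delta_5\otimes(\bb{m-5}),\quad V_{27}\otimes(\bb{m-6})\ \ (m\geq7),\quad V_{56}\ \ (m=8)
\end{array}\]
\end{lemma}
\begin{proof}
The lowest root $\gamma$ of the module and the simple roots of $L$ are linearly independent, with non-positive inner products. So they form a base of a subsystem. Let $\Psi$ be the component containing $\gamma$. The module is dual to the one whose highest weight is the sum of the fundamental weights at the neighbours of $\gamma$. The table runs through the choices of the node $\gamma$.
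\end{proof}

The modules $\ex^3\bb6$, $\Delta_6$ and $V_{56}$ are symplectic. For $G=F_4$, the shape modules of dimension at least $8$ are the spin module of $B_3$, the symplectic $14$-dimensional module of $C_3$, $\bb2\otimes S^2\bb3$ and $\bb3\otimes S^2\bb2$.

The $C_3$-parabolic of $F_4$ lies in the $A_5$-parabolic of $E_6$, and each has two levels, the second being trivial. Let $V_{14}$ be the first level in $F_4$ and $U$ the natural module of $C_3$. The first level in $E_6$ is $\ex^3U$, and comparing weights gives an exact sequence
\begin{equation}\label{seq}
0\to V_{14}\to\ex^3U\to U\to0.
\end{equation}

\subsection*{Complete reducibility when $p\notin N(X,G)$}

Suppose that $p\notin N(X,G)$ and that $G$ has a non-$G$-cr subgroup of type $X$. By Lemma \ref{bmr}(iii) we may make two reductions. If $G=F_4$ and $p$ is odd, we pass to $E_6$ unless $(X,p)=(A_1,5)$. If $G$ has type $E$, $X=A_1$ and $p\geq11$, we pass to $E_8$.

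Let $\rho\colon H\to G$ be the simply connected cover of the subgroup. If $p=2$ and $X=C_n$ with $n\geq4$, we instead take $H=\mathrm{Spin}_{2n+1}$, mapping onto the subgroup through the special isogeny. Let $P=QL$ be minimal among parabolic subgroups containing $\rho(H)$, and let $\bar\rho\colon H\to L'$ be the projection. Then $H$ has irreducible image in each simple factor of $L'$. By Lemmas \ref{bmr}(ii) and \ref{cocycle}(i):
\begin{quote}\itshape
There is a shape module $V$ with $H^1(H,V)\neq0$, and hence a composition factor $W$ of $V$ with $H^1(H,W)\neq0$.
\end{quote}
When $\rho$ is the simply connected cover, the roots of $H$ are weights on $\Lie(G)$. Therefore
\begin{equation}\label{lattice}
\text{each root of $H$ is the restriction, along $\bar\rho$, of a weight of $L'$.}
\end{equation}

If $G=G_2$, then $X=A_1$, $p$ is odd, and the weights of $H$ on $V$ have the form $p^rj$ with $|j|\leq3$. This contradicts Lemma \ref{list}(i). If $(X,p)=(G_2,3)$, then $G$ is $E_6$ or $E_7$, so $\dim V\leq35$. The simple modules of such dimension come from the simple Weyl modules $V(00)$, $V(10)$, $V(20)$ by powers of the special isogeny, so they have no $H^1$. Five cases remain.

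\step{Case 1: $X=A_1$, and $V$ is not $V_{27}$ or $V_{56}$.}

Here $(G,p)$ is $(F_4,5)$ or $(E_6,7)$, or $G=E_8$ and $p\geq11$. Suppose first that the factors of $L'$ acting on $V$ are classical. By Lemma \ref{classical} and Steinberg's theorem, the map from $H$ to these factors passes through a product $S$ of copies of $SL_2$. Here $H$ maps to the $r$th copy by the $r$th power of Frobenius, and the natural modules are sums of restricted simple $S$-modules. Let $\nu(V)$ be the largest weight on $V$ of the untwisted diagonal $SL_2$ in $S$. Then:
\begin{itemize}
\item[(a)] $\dim V\geq2p-2$, and $\dim V\geq4p-4$ if $V$ is symplectic.
\item[(b)] $\nu(V)$ is even and at least $p-1$.
\item[(c)] $V$ is not filtered by modules $L(a)^{[r]}\otimes L(b)^{[s]}$ with $a,b<p$ and $\{a,b\}\neq\{1,p-2\}$.
\end{itemize}
Indeed, (a) is Lemma \ref{list}. For (b), note that $-1\in H$ acts on $V$ as $(-1)^{\nu(V)}$. Also, if $\nu(V)<p-1$, the composition factors for $S$ stay simple for $H$ and their highest weights have $p$-adic digit sum less than $p-1$, unlike that of $W$. The modules in (c) are twists of tilting modules, or simple modules with no $H^1$.

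The function $\nu$ is additive on tensor products. We have $\nu(\ex^j\bb a)\leq j(a-j)$, with equality if $a$ is prime. For a spin or half-spin module, $\nu$ is a sum of contributions from the simple summands of the natural module $U$. Each contributes half the sum of its positive weights for the diagonal $SL_2$. Suppressing twists, the possible summands are:
\[\begin{array}{l|cccccccccc}
\text{highest weights}&0&2&4&6&8&10&12&1\otimes1&3\otimes1&2\otimes2\\\hline
\text{dimension}&1&3&5&7&9&11&13&4&8&9'\\
\text{contribution}&0&1&3&6&10&15&21&1&4&4
\end{array}\]
We name summands by dimension; the trivial one occurs at most once. Summands of dimension $12$ occur only for $D_6$, and we shall not need them.

Let $(G,p)=(F_4,5)$. The $14$-dimensional module fails (a), $\bb2\otimes S^2\bb3$ has $\nu=5$, and $\bb3\otimes S^2\bb2$ fails (c). For $B_3$ we have $U=4+3$ or $3+3+1$, so the spin module has $\nu=2$.

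Let $(G,p)=(E_6,7)$. The modules satisfying (a) are $\bb2\otimes\ex^2\bb5$, which has $\nu=7$; three modules $\bb2\otimes\bb3\otimes\bb3$, $\bb2\otimes\bb2\otimes\bb3$, $\bb2\otimes\ex^2\bb4$, which have $\nu\leq5$; and $\Delta_5$. For the last, $\nu\geq6$ requires $U=7+3$, where $\nu=7$, or $U=5+5$, which fails (c).

Let $G=E_8$, and suppose that only factors of type $A$ act on $V$. Then $\nu(V)\leq9$ unless $V$ is $\bb2\otimes\ex^2\bb7$, which has $\nu=11$, or $\ex^jU$ with $\dim U\in\{7,8\}$ and $j\leq3$. If $U$ is a twist of a restricted module, $\ex^jU$ is a twist of a tilting module. Otherwise $U$ is a proper tensor product of dimension $8$ and $\nu(V)\leq8$.

If a factor $D_4$ or $D_5$ acts, then $V=V_1\otimes\bb a$ with $a\leq3$, by the Dynkin diagram of $E_8$. So $\nu(V_1)\geq8$, which forces $U=9+1$. The composition factors of $V_1$ are then twists of $L(8),L(0)$ or of $L(10),L(4)$, and (c) fails. A factor $D_6$ or $D_7$ is the whole of $L'$, and (a) leaves only $V=\Delta_7$. Now $\nu(V)\geq10$ requires $U$ to be one of
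\[13+1,\qquad 9+5,\qquad 9+4+1,\qquad 7+7,\qquad 11+3.\]
The first three have $\nu$ odd. The fourth fails (c), as each $B_3$ spin module has factors $L(6)$ and $L(0)$.

So $U=L(10)^{[r]}\oplus L(2)^{[s]}$ and $V=\Sigma^{[r]}\otimes L(1)^{[s]}$. Here $\Sigma$ is the spin module of $B_5$, which has the character of $V(15)\oplus V(9)\oplus V(5)$. By Lemma \ref{list}(i), $W$ can occur only if $p\in\{11,17\}$ and $s=r+1$, and then $r=0$ by \eqref{lattice}. For these primes $L(p-2)$ is the only composition factor of $\Sigma$ in its block. Thus $W=L(p-2)\otimes L(1)^{[1]}$ is a direct summand of $V$, and $H^1(H,V)=H^1(H,W)$.

The second and last level is $U$, and $H^1(H,U)=0$. So the cocycle $\gamma$ defining $\rho$ has non-zero class in $H^1(H,W)$. After conjugating by $Q$, we may assume that $\gamma$ takes values in $W$ modulo $Q_2$ and is trivial on the diagonal torus of $H$. Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2$. In $\Lie(P)=\Lie(L)\oplus V\oplus U$ we have
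\[d\rho(e)=\bar e+v+w,\qquad d\rho(f)=\bar f+v'+w',\qquad d\rho(h)=\bar h,\]
where $v,v'\in W$ have weights $2$ and $-2$. In the non-split extension of $k$ by $W$ defined by $\gamma$, these two vectors are the images under $e$ and $f$ of a vector spanning the zero weight space. The Weyl group interchanges them up to scalars. They are not both zero, since then the $\mathfrak{sl}_2$-fixed space would split the extension. Hence $v=a_-\otimes u_+$ and $v'=a_+\otimes u_-$, with $a_\pm$ and $u_\pm$ non-zero vectors of extreme weight in the two tensor factors.

The bracket $V\times V\to U$ is non-zero and $D_7$-equivariant, so its image spans $U$. By $B_5B_1$-equivariance, its component in $L(2)^{[1]}$ is a non-zero multiple of $(a\otimes u,\,b\otimes u')\mapsto(a,b)\,uu'$, where $(\ ,\ )$ is the invariant form on $\Sigma$. This form is non-degenerate on the block $L(p-2)$, so $[v,v']$ has non-zero component in $L(2)^{[1]}$. But $[e,f]=h$ gives
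\[[v,v']=-[\bar e,w']-[w,\bar f]\in L(10),\]
because $\bar e$ and $\bar f$ annihilate $L(2)^{[1]}$. This is a contradiction.

Finally let $V=V_{27}\otimes\bb2$. As $-1\in H$ is trivial on $W$, it maps to an involution of $E_6$, and $W$ is a factor of the tensor product of its $(-1)$-eigenspace with $\bb2$. By irreducibility its centraliser is $A_1A_5$, so this eigenspace is $\bb2\otimes\bb6$. Then $\nu\leq1+5+1$, and the argument for (b) gives a contradiction.

\step{Case 2: $p$ is odd, $X\neq A_1$, and $L'$ has classical factors.}

Here $G$ has type $E$, Lemma \ref{small} applies, and $L'$ has no factor $A_1$. Suppose that two factors act on $V$. By Lemmas \ref{shapes} and \ref{small}(ii), $V$ is $\ex^2\bb5\otimes\bb4$, or else is the tensor product of $\bb3$ with a module for $A_4$ or $D_5$. In the first case $X=B_2$ and no weight of $V$ is in the root lattice. In the second $X=A_2$, which has no irreducible image in $A_4$ or $D_5$ by Lemma \ref{classical}. So only one factor acts; let $U$ be its natural module.

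If the factor has type $A$, then $V=\ex^jU$ with $j\leq3$, and after untwisting $U$ is tilting. If $j<p$, then $V$ is a summand of $U^{\otimes j}$ and so is tilting. If $j=p=3$, then $\dim U\in\{6,7,8\}$ and there are three possibilities. If $H=SL(U)$, then $V$ is minuscule. If $X=B_3$ and $\dim U=7$, then $V$ is the simple Weyl module $V(002)$. Otherwise the weights of $U$, and hence those of $V$, lie in a class of order $2$ modulo the root lattice.

So the factor is $D_m$, and $m\geq5$ by Lemma \ref{small}(ii). An orthogonal summand of $U$ of dimension $13$ for $(B_2,5)$ or $(C_3,3)$ would force $G=E_8$, where $p\in N(X,G)$. All other possible summands are twists of simple Weyl modules, so $V=\Delta_m$. Lemma \ref{classical} leaves the following.
\begin{itemize}
\item $X=D_m$ or $B_{m-1}$. Then $V$ is a twist of a minuscule module.
\item $U$ is a sum of two simple modules of dimension $5$, $6$ or $7$. Then $V$ is a sum of tensor products of two (half-)spin modules of dimension at most $8$, and Lemma \ref{small}(ii) applies.
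\item After untwisting, $U$ is $L(02)$ or $L(20)$ for $B_2$, $L(010)$ for $C_3$, or $L(01)$ for $G_2$. The highest weight of $V$ is half the sum of the positive weights of $U$, namely $11$, $13$, $110$ or $11$. In the first three cases no weight of $V$ is in the root lattice. In the last, $G=E_8$, so $p\neq3,7$, and $V$ is the simple Weyl module $V(11)$ of dimension $64$.
\end{itemize}
In each case $H^1(H,V)=0$.

\step{Case 3: $p$ is odd and $V=V_{27}$ or $V_{56}$.}

By Lemma \ref{list}(iii), $\dim W\leq28$. So $W$ is as in Lemma \ref{list}(i) or (ii), and $(X,p)\neq(G_2,7)$ because $G$ is $E_7$ or $E_8$. Let $R$ be the sum of the composition factors that remain after removing one copy of $W$ from $V_{27}$, or two copies from $V_{56}$.

Suppose that $\dim W\geq19$. Then $\dim R\leq8$, respectively $18$, so $\coh(R)=0$. By Lemma \ref{pressure}, $\triv(R)\leq1$, respectively $2$. If $X$ is $A_1$, $A_3$ or $B_3$, the centre of $H$ acts trivially on $V$: it is a $2$-group acting trivially on $W$, and $R$ is too small to hold the $(-1)$-eigenspace of an involution.
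\begin{itemize}
\item $X=F_4$. Then $R$ is trivial of dimension $2$ or $6$, which is too large.
\item $X=B_3$. Then $R$ is trivial, so $V=V_{27}$. But $\diag(-1,-1,1^5)\in SO_7$ has trace $7$ on $V$.
\item $X=A_4$. The bound on $\triv(R)$ and self-duality force $V=V_{56}$, with $R$ a sum of two $5$-dimensional modules. But then $\diag(-1,-1,1,1,1)$ has trace $0$ on $V$.
\item $X=A_3$. A non-trivial factor of $R$ is a twist of $L(101)$, of dimension $15$, or a twisted tensor product of dimension $16$. The latter is not self-dual and so cannot occur. Hence $\triv(R)\geq3$.
\item $X=A_1$, so $p\geq11$ and $\dim R\leq7$, respectively $16$. An involution of $PGL_2$ has trace $0$ on $W$. On a non-trivial simple module of dimension $d$, its trace is either $0$, or $\pm1$ and congruent to $d$ modulo $4$; so it lies between $-d/3$ and $d/5$. Its trace on $V$ thus lies in $[-\frac73,1+\frac65]$, respectively $[-\frac{16}3,2+\frac{14}5]$, which is impossible.
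\end{itemize}

This leaves $(X,p)=(B_2,5)$ and $(C_3,3)$, where $G=E_7$, $V=V_{27}$ and $\dim R=14$. If the centre of $H$ acts non-trivially, its $(-1)$-eigenspace has dimension $12$, so $\triv(V)=2>1=\coh(V)$. Hence it acts trivially, and the factors of $R$ have dimensions among $1,5,10,13$. By Lemma \ref{pressure}, the factors of $V$ are two twists of the $13$-dimensional module and one trivial module. For $B_2$, the involution $\diag(-1,-1,-1,-1,1)\in SO_5$ then has trace $11$, which is impossible. For $C_3$, a coroot of a long root has eight weights $\pm q$ and eight weights $\pm q'$ on $V$, with $q,q'$ powers of $3$, and its other weights are zero. Lemma \ref{weights}(ii) gives $q^4-4q^2q'^2+q'^4=0$, which is also impossible.

\step{Case 4: $p=2$ and $L'$ has classical factors.}

If $G=F_4$, then $X$ is $A_2$, $G_2$, $A_3$ or $C_3$. If $G$ has type $E$, then $X$ is $C_3$, $A_4$ or $F_4$, or has rank at least $5$, or is $B_4$ with $G\neq E_8$, or is $G_2$, $A_3$, $C_4$ or $D_4$ with $G=E_6$. In all cases $L'$ is simple, for reasons of rank.

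For $X=C_3$ we write weights in the usual coordinates $\mathbb Z^3$, and let $\Gamma$ be the lattice of those whose three coordinates have equal parity. It contains no short root, so by \eqref{lattice} the weights of $L'$ do not all restrict into $\Gamma$. The non-trivial restricted simple modules of dimension at most $56$ are $L(100)$, $L(001)$, $L(010)=V(010)$ and $L(101)=L(100)\otimes L(001)$, of dimensions $6$, $8$, $14$ and $48$. The weights of $L(001)$, and of every module $M^{[1]}$, lie in $\Gamma$. This excludes $L'=A_7$ and $L'=B_3$ for $X=C_3$.

If $G=F_4$ and $X\neq C_3$, we may apply the special isogeny of $G$ and assume that $L'$ is neither $B_3$ nor a short-root $A_2$. The shape modules for a long-root $A_2$ are trivial or minuscule. With Lemma \ref{classical}, the remaining possibilities for all $G$ are as follows, where $U$ is the natural module of $L'$.

\smallskip
(1) \emph{$L'$ has the same type $A_n$ or $D_n$ as $H$.} Then $V$ is trivial or a twist of a minuscule module.

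\smallskip
(2) \emph{$L'=D_{n+1}$ and $H=\mathrm{Spin}_{2n+1}$ with $n\geq4$, or $L'=D_4$ and $X=G_2$.} Here $U$ has one non-trivial factor, $\triv(U)=2$ and $\coh(U)=1$. So $V\neq U$ by Lemma \ref{pressure}. For $D_4$, triality gives the same conclusion for the half-spin modules. For $n\geq4$ these restrict to twists of the spin module of $H$, which is minuscule.

\smallskip
(3) \emph{$L'=D_m$ and $X=C_3$.} Suppose that $U=L(010)^{[r]}$. The half-spin weights are $2^r$ times weights outside the root lattice, so $r=0$ by \eqref{lattice}. Then neither $U$ nor $\Delta_m$ has any $H^1$. Otherwise the non-trivial factors of $U$ are distinct modules $L(100)^{[r]}$ and $L(001)^{[s]}$. A factor of the second kind contributes an element of $\Gamma$ to each half-spin weight. One of the first kind contributes $2^{r-1}(\pm1,\pm1,\pm1)$, so $r\geq1$ by integrality. Thus all half-spin weights lie in $\Gamma$, contrary to \eqref{lattice}.

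\smallskip
(4) \emph{$L'=A_5$ or $C_3$, and $U$ is simple for $X=C_3$, $A_3$ or $G_2$.} By \eqref{seq}, $H^1(H,V_{14})$ embeds in $H^1(H,\ex^3U)$, so we may take $V=\ex^jU$. For $X=C_3$, $U$ is untwisted by \eqref{lattice}. Then $U$ and $\ex^3U$ have no weights in the root lattice, and the factors of $\ex^2U$ are $V(010)$ and $k$. For the other two types $G$ is $F_4$ or $E_6$, so $j=3$, and we may untwist. For $X=A_3$, no weight of $\ex^3U$ is in the root lattice.

Let $X=G_2$, with short and long simple roots $\alpha$ and $\beta$. The weights of $U$ are the six short roots. Let $K$ be the Levi subgroup of $H$ with roots $\pm\alpha$. The three weight spaces of $Z(K)^\circ$ on $U$ are the $K'$-modules $L(1)$, $L(2)$, $L(1)$. So the fixed space of $Z(K)^\circ$ on $\ex^3U$ is
\[L(1)\otimes L(2)\otimes L(1)=L(1)\otimes V(3),\]
which is tilting. In any extension of $k$ by $\ex^3U$, we can therefore lift $1\in k$ to a vector fixed by $K$. No non-zero multiple of $\beta$ is a weight of $\ex^3U$, so the root subgroups for $\pm\beta$ fix this vector too. The extension splits, and $H^1(H,V)=0$.

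\step{Case 5: $p=2$ and $V=V_{27}$ or $V_{56}$.}

Suppose that $H$ has type $B_n$ with $n\geq4$, or $D_n$ with $n\geq5$. If $n=4$ then $X=B_4$ and $V=V_{27}$. The non-trivial factors of $V$ are twists of $L(\omega_1)$, of (half-)spin modules, or of $L(\omega_2)$. The first has dimension $2n$. The last needs $n=4$ or $5$ and has dimension $26$ or $44$; its non-zero weights are the long roots.

If a (half-)spin module occurs, there is no room for $L(\omega_2)$. So $W$ is a twist of $L(\omega_1)$ for $B_4$ or $B_5$. Then $(\triv(V),\coh(V))$ is $(3,1)$ for $B_4$, and $(4,2)$ or $(14,1)$ for $B_5$, contrary to Lemma \ref{pressure}. If $L(\omega_2)$ occurs for $B_4$, all weights of $V$ lie in the lattice of long roots, contrary to \eqref{lattice}. Otherwise take the cocharacter $(2,0,\dots,0)$ in the usual coordinates. It is non-zero on $2$ weights of $L(\omega_1)$, and on $16$ weights of $L(\omega_2)$ when $n=5$. So it is non-zero on at most $6$ weights of $V_{27}$, or at most $18$ weights of $V_{56}$, contrary to Lemma \ref{weights}(ii).

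Suppose that $X$ is $A_n$ with $n\geq4$, or $F_4$, $E_6$ or $E_7$. Since $V_{56}$ is self-dual, $W$ is self-dual or has dimension at most $28$. The only such twisted tensor products have dimension $25$, for $A_4$, and Lemma \ref{twist} excludes them. So $W$ is a twist of a restricted module with highest weight in the root lattice. The candidates are the simple Weyl modules of dimensions $24$ for $A_4$ and $48$ for $A_6$; the module $V_{26}$ for $F_4$ and its twist by the special isogeny; and $L(10001)$ for $A_5$, of dimension $34$. Only the last has non-zero $H^1$, and this is $1$-dimensional. The remaining factors then have dimensions among $1,6,15,20$ with total $22$, and those of dimensions $6$ and $15$ come in dual pairs. Hence $\triv(V)\geq2>1=\coh(V)$, a contradiction.

Finally let $X=C_3$. A weight lies in the root lattice exactly when it is even on the cocharacter $y=(1,1,1)$, and $y(\mu_2)$ is the centre of $H$. The weights of $W$ are even on $y$. If some weight of $V$ were odd, Lemma \ref{weights}(i) would put $\bar\rho(H)$ in $A_1A_5$, $D_5T_1$ or $A_1D_6$. As $H$ maps trivially to $A_1$, its image would lie in a proper Levi subgroup. So all weights of $V$ lie in the root lattice, and each composition factor is $L(010)$, $L(101)$ or of the form $M^{[1]}$. By \eqref{lattice}, one of the first two occurs.

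Let $x=(1,0,0)$. On $L(010)$ it has eight non-zero weights, all $\pm1$. On $L(101)$ it has eight weights $\pm2$ and thirty-two weights $\pm1$. On a non-trivial simple module $M^{[1]}$ of dimension at most $14$, it has $m=2$ or $8$ non-zero weights, all $\pm q$ for some even power $q=2^r$, $r\geq1$.

If $L(101)$ occurs, there is at most one other non-trivial factor. Lemma \ref{weights}(ii) gives
\[(64+mq^2)^2=24(160+mq^4),\qquad m\in\{0,2,8\}.\]
This is false for $m=0$. For $m=2$ and $m=8$ it reads $11q^4-64q^2-64=0$ and $q^4-8q^2-2=0$, and neither has a rational root.

So $L(010)$ occurs, say $a$ times, and $x$ is odd on exactly $8a$ weights. Lemma \ref{weights}(i) gives $V=V_{56}$ and $a\geq3$. Since $W\neq L(010)$, we have $a=3$, and there are one or two other non-trivial factors. Each contributes $mq^2\equiv2\pmod3$ to $\sum\eta(x)^2$, while the copies of $L(010)$ contribute $24$. The sum is therefore prime to $3$, contrary to Lemma \ref{weights}(ii).

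This proves that every triple admitting a non-$G$-cr subgroup is in Table \ref{t1}.

\subsection*{Existence of non-$G$-cr subgroups when $p\in N(X,G)$}

By Lemma \ref{bmr}(iii), examples pass from $E_6$ to $E_7$ to $E_8$, and from $F_4$ to $E_6$ when $p$ is odd.

\step{The examples in subsystem subgroups.}

Each subsystem subgroup $M$ in the table is a Levi subgroup or the connected centraliser of a semisimple element. The latter are $A_2<G_2$ and $A_8<E_8$ with $p=2$, and $B_4<F_4$, $A_7<E_7$ and $D_8<E_8$ with $p$ odd. By Lemma \ref{bmr} it suffices to check that the example is not $M$-cr.

If $M$ has type $A$, the natural module is a Weyl module that is not simple, and so is not semisimple.

If $M$ is $B_4$ or $D_8$, start from $SO_3$ or $SL_3$ with $p=3$, $SO_5$ with $p=5$, or $Sp_6$ with $p=3$. Each acts irreducibly on $k^n$, where $p$ divides $n$. The module in the table is $\End(k^3)$ or, apart from a trivial summand, the space of self-adjoint endomorphisms of $k^n$. On this space the trace form is non-degenerate. The fixed subspace is spanned by the identity, which is isotropic. So the module is not semisimple.

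Lastly, for $p=2$ the group $SO_5<SO_6<Sp_6$ fixes a unique line in the natural module. It therefore lies in the stabiliser of that line, but in no Levi factor of it.

\step{The examples in parabolic subgroups.}

In each case we apply Lemma \ref{cocycle}(ii).

\emph{$B_3$ in $F_4$ and $E_6$, $p=2$.} Map $H=\mathrm{Spin}_7$ onto $Sp_6\leq L'$ by the special isogeny. Then $U=L(100)$ has non-zero $H^1$. The short root vectors span a submodule $U$ of $V_{14}\subset\ex^3U$. Neither $V_{14}$ nor $\ex^3U$ has a trivial composition factor, so $H^1(H,U)$ embeds in the $H^1$ of both. Also $H^2(H,k)=0$. We obtain a non-$G$-cr subgroup of type $B_3$ or $C_3$, and the first part of the theorem excludes $C_3$.

\emph{$G_2$, $A_3$, $C_4$ and $D_4$ in $E_7$.} The $E_6$-parabolic has $Q\cong V_{27}$, which restricts to $F_4$ as $V_{26}\oplus k$ when $p\neq3$. It suffices to find a subgroup $K<F_4$ of the required type with $H^1(K,V_{26})\neq0$, since any lift of $K$ is isomorphic to $K$. For $p=7$, Testerman \cite{Tes89} constructs $G_2<F_4$ acting on $V_{26}$ as $L(20)$, and Lemma \ref{list} applies. For $p=2$, the short root subgroups of $F_4$ generate a subgroup $D_4$, which lies in a subgroup $C_4$. Both act on $V_{26}$ as $L(0100)$, and in both cases the Weyl module has a non-zero radical on which the group acts trivially. A Levi subgroup $A_3$ of this $D_4$ has a summand $L(101)$ of dimension $14$, while $\dim V(101)=15$. So $H^1\neq0$ in all three cases.

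\emph{$G_2$ in $E_8$, $p=3$.} Map $H=G_2$ to $B_3B_3<D_7$ by the two $7$-dimensional modules $L(10)$ and $L(01)$. The levels of the $D_7$-parabolic restrict as
\[(L(10)\oplus k)\otimes(L(01)\oplus k)\qquad\text{and}\qquad L(10)\oplus L(01).\]
The Weyl module $V(01)$ is a non-split extension of $L(01)$ by $L(10)$, so the first level has non-zero $H^1$. Since $L(10)=H^0(10)$, we have $H^2(H,L(10))=0$. The sequence $0\to L(01)\to H^0(01)\to L(10)\to0$ gives $H^2(H,L(01))\cong H^1(H,L(10))=0$. So the second level has no $H^2$.

Every entry of Table \ref{t1} is now accounted for, and Theorem 1 is proved.\qed

\end{document}
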